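# A short proof of the Twist Conjecture for dihedral twists in type FC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki proved Mühlherr's Twist Conjecture for Coxeter generating sets of type FC whose twist class admits only twists in $\mathbb Z_2$ and in dihedral groups. We give a short proof that uses only classical facts about Coxeter groups. We choose one chamber for each maximal spherical subset and minimise a complexity over the generating set and the chambers together. At a minimum, all the chambers coincide.

## 1. Introduction

All Coxeter generating sets are finite. Let $S$ be a Coxeter generating set of a group $W$. For $J\subseteq S$ put $W_J=\langle J\rangle$, and let $J^\perp$ be the set of elements of $S\setminus J$ that commute with $J$. The set $J$ is *irreducible* if its Coxeter–Dynkin diagram is connected. It is *spherical* if $W_J$ is finite, and then $w_J$ denotes the longest element of $W_J$.

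Distinct $s,t\in S$ are *adjacent* if the order $m_{st}$ of $st$ is finite. This relation defines the *defining graph* of $S$. The set $S$ is of *type FC* if every set of pairwise adjacent elements is spherical. It is *angle-compatible* with a Coxeter generating set $S'$ if each spherical subset of $S$ with at most two elements is conjugate to a subset of $S'$.

Suppose that $J$ is irreducible and spherical, and that $S\setminus(J\cup J^\perp)=A\sqcup B$, where $A,B$ are nonempty and no element of $A$ is adjacent to an element of $B$. Then $A\cup J\cup J^\perp\cup w_JBw_J$ is again a Coxeter generating set [BMMN], obtained by an *elementary twist along $J$*. Two Coxeter generating sets are *twist equivalent* if they differ by a sequence of elementary twists and a conjugation.

**Theorem** (Przytycki [P]). *Let $S$ be a Coxeter generating set of type FC, angle-compatible with a Coxeter generating set $S'$. Suppose that every Coxeter generating set twist equivalent to $S$ admits elementary twists only along sets $J$ with $|J|\le 2$. Then $S$ is twist equivalent to $S'$.*

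### Previous results

The Twist Conjecture asserts the same conclusion for all angle-compatible pairs. It was proved by Mühlherr and Weidmann when no two generators commute [MW], by Ratcliffe and Tschantz for chordal defining graphs [RT], and by Caprace and Przytycki when there are no twists [CP]. Huang and Przytycki proved it in type FC when all twists have $|J|=1$ [HP]. Fioravanti has recently proved it in general [F].

We know of two earlier proofs of the Theorem, and both rest on the theory of markings from [CP]. The proof in [P] develops a theory of good pairs in order to define its complexity, and then treats exposed, big and small components separately. The proof in [F] combines JSJ-type splitting arguments, an extension of the markings and hierarchies of [CP], and a shortening theorem.

### What is new

Our contribution is a much shorter proof of the Theorem as stated. It uses no earlier case of the conjecture and no lemma from the papers above. We do not reprove the general theorem of [F]. There are three simplifications.

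1. We do not try to determine a preferred chamber for each maximal spherical subset. The chambers are variables in the minimisation, so there is no independence of choices to prove.
2. One elementary observation, Lemma 3, replaces the theory of markings. It passes from a reflection that separates two chosen chambers to one with larger support.
3. We measure distances between faces determined by highest roots. On such a face the longest element acts as a single reflection. This gives one argument for all irreducible spherical subsets of rank at least three.

The strategy of minimising distances between objects attached to maximal spherical subsets comes from [HP] and [P], where it is credited to joint work with Caprace. The extremal choice and the folding in Step 3 are adapted from [P, §9]; see also [W]. Lemma 3 is modelled on the moves M1 and M2 of [CP].

## 2. Standard facts

General references are [AB] and [B]. The first two facts hold for any Coxeter generating set $T$ of $W$. We call the maximal spherical subsets of $T$ its *blocks*.

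**(F1)** The map $L\mapsto W_L$ induces a bijection from the blocks of $T$ to the conjugacy classes of maximal finite subgroups of $W$ (see [MRT, §4]).

**(F2)** Let $A,N,B\subseteq T$ be disjoint, with no element of $A$ adjacent to an element of $B$. Then $W_{A\cup N\cup B}=W_{A\cup N}*_{W_N}W_{N\cup B}$. In particular, $ab$ has infinite order for all $a\in W_{A\cup N}\setminus W_N$ and $b\in W_{N\cup B}\setminus W_N$.

By (F2), a set of pairwise adjacent elements in a twisted generating set is conjugate into the original generating set. So twists preserve type FC.

### Chambers

A *chamber* is a vertex of the Cayley graph of $(W,S')$, and $d$ is the graph metric. The group $W$ acts on the left. A *reflection* is a conjugate of an element of $S'$. Each reflection $r$ divides the chambers into two *sides*, which it interchanges. A chamber $x$ *touches* $r$ if $x^{-1}rx\in S'$. In that case $r$ is the only reflection separating $x$ from $rx$.

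**(F3)** If each side of a reflection $r$ meets each side of a reflection $r'$, then $rr'$ has finite order.

### Sectors

Let $J$ be a set of reflections such that $x^{-1}Jx$ is a spherical subset of $S'$ for some chamber $x$. Realise $W_J$ as a Euclidean reflection group with simple roots $\alpha_j$, $j\in J$. The *support* of a root, or of its reflection $r$, is the set of $j$ for which $\alpha_j$ occurs in the root. It is irreducible, and it is the smallest $K\subseteq J$ with $r\in W_K$. Roots and reflections with support $J$ are called *full*.

The reflections of $W_J$ cut the set of chambers into *sectors* $wV$, $w\in W_J$, where $x\in V$. Sectors correspond equivariantly to Weyl cones, with $V$ corresponding to the fundamental cone. This correspondence respects separation by reflections. Thus each root has a sign on each chamber, and each sector $U$ has an opposite sector $-U$, with $-V=w_JV$.

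If a chamber touches $j\in J$, then the mirror of $j$ bounds its cone. Hence, for irreducible $J$, a chamber touching all of $J$ lies in $V$ or in $-V$. Either of these two sectors can serve as $V$, and exchanging them reverses all signs.

### Foldings

A *folding* is a map $f\colon W\to W$ such that $f(xa)\in\{f(x),f(x)a\}$ for all $x\in W$ and $a\in S'$. Foldings are closed under composition, do not increase distances, and satisfy
$$f(xW_M)\subseteq f(x)W_M\qquad(M\subseteq S').\tag{1}$$
A folding strictly decreases $d(x,y)$ if it collapses an edge of every path from $x$ to $y$. We use two examples.

* The *folding onto a side* $H$ of a reflection $r$ fixes $H$ and acts as $r$ on the other side. It strictly decreases distances between chambers on opposite sides.
* Suppose that $\phi\colon W_J\to W_J$ satisfies $\phi(wj)\in\{\phi(w),\phi(w)j\}$ for $w\in W_J$ and $j\in J$. Then $f_\phi(wv)=\phi(w)v$, for $v\in V$, defines a folding. Indeed, an edge not contained in a sector has the form $\{wv,wjv\}$. It is collapsed if $\phi(wj)=\phi(w)$, and translated otherwise.

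### Highest roots

Let $J$ be as above, and suppose that it is irreducible with $|J|\ge3$. Unless $J$ has type $H_3$ or $H_4$, scale the roots to form a crystallographic system, taking $B_n$ rather than $C_n$, and let $\theta$ be the highest root. In types $H_3$ and $H_4$ the roots form one orbit, and we let $\theta$ be the unique dominant root.

In all cases $\theta$ is full, $w_J\theta=-\theta$, and the stabiliser of $\theta$ in $W_J$ is generated by
$$J^\circ=\{j\in J: j\theta=\theta\}.$$

**(F4)** For every positive root $\beta\ne\theta$ there is a root $\beta+c\alpha_j$ with $j\in J$ and $c>0$.

In the crystallographic case this is standard, with $c=1$. In types $H_3$ and $H_4$, take $j\beta$ for some $j$ with $(\beta,\alpha_j)<0$.

Put $J^\circ=\emptyset$ when $|J|\le2$. For reducible $J$, let $J^\circ$ be the union of the sets $Q^\circ$ over the irreducible components $Q$ of $J$. We can arrange that
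$$(gJg^{-1})^\circ=gJ^\circ g^{-1}\qquad(g\in W).\tag{2}$$
The only choice not determined by the diagram is which end of an $F_4$ is long. Make this choice arbitrarily for subsets of $S'$ and transport it by conjugation. This is consistent by the following consequence of [D, Proposition 5.5]: if $J\subseteq S'$ is maximal among irreducible spherical subsets and $gJg^{-1}\subseteq S'$, then $g\in\langle w_J\rangle W_{J^\perp}$. A subset of type $F_4$ is always maximal in this sense, and its longest element is central in $W_J$. So such a $g$ centralises $J$.

## 3. Configurations

From now on $S$ and $S'$ are as in the Theorem. A *configuration* consists of a Coxeter generating set $T$ twist equivalent to $S$ and, for each block $L$ of $T$, a chamber $x_L$ touching every element of $L$. We say that $L$ *lies* wherever $x_L$ does, and we speak likewise of the sign of a root on $L$. Every spherical subset of $T$ is contained in a block, so Section 2 applies to it.

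**Lemma 1** (cf. [HP, §2]). *A configuration exists.*

*Proof.* Take $T=S$ and let $L$ be a block. By (F1), after conjugating $L$ we have $W_L=W_{L'}$ for a block $L'$ of $S'$. In the geometric representation of $(W,S')$, each $s\in L$ is the reflection in a unit root $\beta_s$ of $W_{L'}$. Angle-compatibility gives $(\beta_s,\beta_t)=\pm\cos(\pi/m_{st})$ for $s\neq t$.

The diagram of $L$ is a forest, so we can choose the signs of the $\beta_s$ to make all these products equal to $-\cos(\pi/m_{st})$. Then the $\beta_s$ have the Gram matrix of the geometric representation of $(W_L,L)$, so they form a simple system of the finite reflection group $W_{L'}$. All simple systems are conjugate, so $L$ is conjugate to $L'$. ∎

Fix a configuration. A spherical set $P\subseteq T$ *cuts off* a set $\mathcal B$ of blocks if
$$L\cap I\subseteq P\cup P^\perp\quad\text{for all blocks }L\in\mathcal B,\ I\notin\mathcal B .$$
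To *apply $g\in W$ to $\mathcal B$* means to replace $(L,x_L)$ by $(gLg^{-1},gx_L)$ for each $L\in\mathcal B$, leaving the other pairs unchanged.

**Lemma 2.** *If $P$ cuts off $\mathcal B$, then applying $w_P$ to $\mathcal B$ gives a configuration.*

*Proof.* Let $N=P\cup P^\perp$. Let $B$ consist of the elements of $T\setminus N$ that belong to a block in $\mathcal B$, and put $A=T\setminus(N\cup B)$. Blocks in $\mathcal B$ are contained in $N\cup B$, and the other blocks in $A\cup N$. Hence no element of $A$ is adjacent to an element of $B$.

Put $T^*=A\cup N\cup w_PBw_P$. If $P$ is irreducible, then $T^*$ is an elementary twist or a conjugate of $T$. In general, conjugate $B$ by $w_Q$ for each irreducible component $Q$ of $P$ in turn. We have $N\subseteq Q\cup Q^\perp$, and by (F2) the two parts stay non-adjacent. So each step is an elementary twist along $Q$, a conjugation, or the identity.

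Since $w_PNw_P=N$, the replacements of the blocks are subsets of $T^*$. By (F1) they are exactly the blocks of $T^*$. ∎

We call this operation a *move along $P$*. If $P=\{s\}$, then $s$ centralises $N$. The move is then induced by a bijection $T\to T^*$ which is conjugation by $s$ on the blocks in $\mathcal B$ and the identity on the other blocks. This bijection preserves commutation and intersections of blocks.

**Lemma 3.** *Let $J\subseteq T$ be spherical, and let $r$ be a reflection with support $J$ that separates $x_L$ from $x_I$. Let $m\in(L\cap I)\setminus(J\cup J^\perp)$. Then $J\cup\{m\}$ is spherical, and $mrm$ has support $J\cup\{m\}$ and separates $x_L$ from $x_I$.*

*Proof.* Both chambers touch $m$, and $m\ne r$. So $x_L$ and $mx_L$ lie on one side of $r$, while $x_I$ and $mx_I$ lie on the other. It follows that $mrm$ separates $x_L$ from $x_I$, and by (F3) that $rm$ has finite order.

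Since $r$ has support $J$, (F2) now shows that $m$ is adjacent to every element of $J$. So $J\cup\{m\}$ is spherical, by FC. Finally, the positive root $\beta$ of $r$ satisfies $(\beta,\alpha_m)<0$, because $m\notin J^\perp$. Hence $m\beta$ has support $J\cup\{m\}$. ∎

Call a spherical set $J\subseteq T$ *bad* if some reflection with support $J$ separates two of the chambers $x_L$. Bad sets are irreducible. Lemma 3 gives:

**(∗)** *If $J$ is maximal among bad sets and a full reflection of $W_J$ separates $x_L$ from $x_I$, then $L\cap I\subseteq J\cup J^\perp$.*

### Complexity

The *face* of a block $L$ is
$$F_L=W_{L^\circ}\,x_L=x_LW_M,\qquad\text{where }M=x_L^{-1}L^\circ x_L\subseteq S'.$$
Only reflections in $W_{L^\circ}$ separate chambers of $F_L$. By (2), applying $g$ to $L$ replaces $F_L$ by $gF_L$. Put
$$\kappa_1=\sum_{L,I}d(F_L,F_I),\qquad \kappa_2=\sum_{L,I}d(x_L,x_I),$$
where the distance between two sets is the minimal distance between their elements.

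**Fix a configuration for which $(\kappa_1,\kappa_2)$ is lexicographically minimal.**

**Lemma 4.** *Let $f$ be a folding. If a sequence of moves takes each $x_L$ to $f(x_L)$, then $f$ decreases none of the distances $d(x_L,x_I)$.*

*Proof.* The moves replace $F_L=x_LW_M$ by $f(x_L)W_M$, which contains $f(F_L)$ by (1). So no term of $\kappa_1$ or $\kappa_2$ increases. By minimality, none decreases. ∎

## 4. Proof of the Theorem

Steps 1–3 show that there are no bad sets. Step 4 deduces that $T$ is conjugate to $S'$.

### Step 1. No bad set has three or more elements.

Suppose that $J$ is a maximal bad set and $|J|\ge3$. Let $\mathcal O$ be the set of blocks contained in $J\cup J^\perp$, and let $\mathcal C$ be the set of the other blocks. Each block in $\mathcal O$ has $J$ as an irreducible component, so it lies in $V$ or $-V$.

There is no twist along $J$, so $T\setminus(J\cup J^\perp)$ is empty or connected in the defining graph. Hence any two blocks in $\mathcal C$ are joined by a *chain* of blocks in which consecutive terms share an element outside $J\cup J^\perp$. By (∗), each full root has constant sign on $\mathcal C$. Choose $V$ so that $\theta$ is positive on all of $\mathcal C$ and on at least one block.

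**(a) Every block in $\mathcal O$ lies in $V$.**

Suppose that the set $\mathcal O^-$ of blocks in $\mathcal O$ lying in $-V$ is nonempty. It is cut off by $J$, so we may apply $w_J$ to it. Only the distances between blocks $L\in\mathcal O^-$ and $I\notin\mathcal O^-$ can change.

Let $r$ be the reflection in $\theta$, and let $f$ be the folding onto its positive side. The element $rw_J$ fixes $\theta$, so it lies in $W_{J^\circ}$, and therefore $w_JF_L=rF_L$. As $r\notin W_{L^\circ}$, the whole face $F_L$ lies on the negative side. Together with (1), this gives
$$f(F_L)=w_JF_L,\qquad f(F_I)\subseteq F_I .$$
Thus $d(w_JF_L,F_I)\le d(F_L,F_I)$. The inequality is strict if $J\not\subseteq I$, since then $r\notin W_I$ and the whole face $F_I$ lies on the positive side.

By minimality of $\kappa_1$, every block $I\notin\mathcal O^-$ therefore contains $J$, and so lies in $V$. But then the move agrees, on the chosen chambers, with the folding $f_\phi$ for $\phi\equiv1$. This folding decreases $d(x_L,x_I)$, contradicting Lemma 4.

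**(b) The set $K=J\cap\bigcup_{I\in\mathcal C}I$ is a proper subset of $J$.**

Since $J$ is bad, (a) shows that $\mathcal C$ is nonempty and that some positive full root $\beta$ is negative on $\mathcal C$. Take $\beta$ of greatest height. Then $\beta\neq\theta$, so (F4) gives a full root $\beta+c\alpha_j$, which must be positive on $\mathcal C$.

Suppose that $j$ belongs to some $I\in\mathcal C$. Then $\beta$ is negative and $\beta+c\alpha_j$ is positive on both $x_I$ and $jx_I$. So $\alpha_j$ is positive on both chambers, which is absurd. Hence $j\notin K$. In particular $\mathcal O\ne\emptyset$.

**(c) Moving $\mathcal O$ towards $\mathcal C$.**

No element of $J\setminus K$ is adjacent to an element outside $J\cup J^\perp$. So Lemma 3, applied along chains, shows that no reflection of $W_J\setminus W_K$ separates two blocks in $\mathcal C$. The Weyl cones of these blocks therefore lie in one component $U$ of the complement of the mirrors of those reflections.

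The group $W_K$ permutes these components. Each $k\in K$ preserves $U$, since $k$ is touched by some $x_I$ with $I\in\mathcal C$. As $U$ is convex, it contains a vector $v$ fixed by $W_K$.

By (b), $\beta$ is not a root of $W_K$, so $(\beta,v)<0$. Since $(\alpha_k,v)=0$ for $k\in K$, there is $p\in J\setminus K$ with $(\alpha_p,v)<0$. As in [D], put
$$P=K\cup\{p\},\qquad g=w_Kw_P .$$
The positive roots separating $V$ from $gV$ are the positive roots of $W_P$ that are not roots of $W_K$. All of them are negative on $v$, and hence on $\mathcal C$.

Fold onto their negative sides, in the order in which a minimal gallery of Weyl cones from $V$ to $gV$ crosses them. The composite folding fixes each $x_I$ with $I\in\mathcal C$ and acts as $g$ on $V$. It strictly decreases the distances between $\mathcal O$ and $\mathcal C$.

Each $I\in\mathcal C$ meets the group $W_{J\cup J^\perp}$ inside $K\cup J^\perp$. So Lemma 2 allows us to apply to $\mathcal O$ first $w_P$ and then $w_K$. These moves realise the folding, contradicting Lemma 4.

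### Step 2. A maximal bad set is neither a singleton nor a pair $\{s,t\}$ with $m_{st}=3$.

For such a set $J$, the only full reflection is $w_J$. By (∗), $J$ cuts off the set of blocks lying on one side of $w_J$. Applying $w_J$ to these blocks realises the folding onto the other side. This contradicts Lemma 4.

### Step 3. There are no bad pairs.

By Steps 1 and 2, every bad pair $J=\{s,t\}$ is a maximal bad set and has $m_{st}\ge4$. Its full reflections are all the reflections of $W_J$ except $s$ and $t$. They cut the set of chambers into the following *regions*:

* the two *large* regions $R=V\cup sV\cup tV$ and $-R$;
* the remaining single sectors, which we call *middle* sectors.

Every full reflection separates $R$ from $-R$. A chamber touching $s$ lies in $\pm V$ or $\pm sV$, and similarly for $t$. By (∗), $J$ cuts off the set of blocks lying in any one region.

Suppose that bad pairs exist. Choose a bad pair $J$, and one of the two possibilities for $V$, so that the number of blocks lying in $R$ is as large as possible. This number is positive, since a block containing $J$ lies in $\pm V$. Some block lies outside $R$, since $J$ is bad.

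**Claim.** *The set of blocks lying in $-sV$ is cut off by $\{s\}$. Likewise, the set of blocks lying in $-tV$ is cut off by $\{t\}$.*

*Proof.* Suppose that $x_L\in -sV$ and $x_I\notin -sV$, and that some $p\in L\cap I$ lies outside $\{s\}\cup\{s\}^\perp$. The chamber $x_L$ does not touch $t$, so $p\notin J\cup J^\perp$. Hence $x_I\in -R$, and so $s$ separates $x_L$ from $x_I$.

By Lemma 3, $J'=\{s,p\}$ is spherical and its full reflection $psp$ separates $x_L$ from $x_I$. So $J'$ is bad, and $m_{sp}\ge4$. Both chambers touch $p$, so they lie in opposite large regions of $J'$. Thus every full reflection $r'$ of $W_{J'}$ separates them.

No spherical triple has two labels at least $4$. So by FC, $t$ and $p$ are not adjacent. By (F2) with $N=\{s\}$, the product $(sts)r'$ has infinite order. Now $r'$ separates $x_L$ from $x_I$, and both lie on the side of $sts$ opposite to $R$. By (F3), $r'$ separates no two chambers of $R$.

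So $R$ is contained in one region $R'$ of $J'$. This region is large, because $R$ contains a chamber touching $s$. Therefore $R'$ also contains one of $x_L,x_I$. More blocks lie in $R'$ than in $R$, contrary to our choice. ∎

Define $\phi\colon W_J\to W_J$ by
$$\phi(s)=\phi(st)=s,\qquad \phi(t)=\phi(ts)=t,\qquad \phi(w)=1\ \text{ otherwise}.$$
Then $\phi(wj)\in\{\phi(w),\phi(w)j\}$ for $j\in J$, so $f_\phi$ is a folding. It fixes $R$ and collapses every edge leaving $R$. Hence it decreases some $d(x_L,x_I)$. We realise it by the following moves, where each set of blocks is specified by its original position.

1. The blocks in a middle sector $wV$ contain neither $s$ nor $t$. They therefore meet the other blocks only in $J^\perp$, so both $\{s\}$ and $\{t\}$ cut them off. Apply $\phi(w)w^{-1}$ to them, one letter at a time.
2. By the Claim, apply $s$ to the blocks in $-sV$, which do not contain $t$. Likewise apply $t$ to the blocks in $-tV$.
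3. All the blocks from $-R$ now lie in $-V$. Apply $w_J$ to them.

Each move in 1 and 2 is along a single generator, and the bijection described after Lemma 2 fixes both $s$ and $t$. So it preserves all the cutting-off conditions needed for the later moves. The whole sequence takes each $x_L$ to $f_\phi(x_L)$, contradicting Lemma 4.

### Step 4. Conclusion.

By Steps 1 and 3, a maximal bad set would be a singleton, which Step 2 excludes. So each $s\in T$ has a side $H_s$ containing all the chambers $x_L$. We finish with Tits' classical argument (cf. [HRT]). Let $\ell$ be word length with respect to $T$, and put $D=\bigcap_{s\in T}H_s$.

For distinct $s,t\in T$ we have
$$u(H_s\cap H_t)\subseteq H_s\quad\text{whenever } u\in W_{\{s,t\}}\text{ and }\ell(su)>\ell(u).\tag{3}$$
If $s$ and $t$ are adjacent, this holds because $H_s\cap H_t$ is the sector of $x_L$ for a block $L\supseteq\{s,t\}$. Otherwise take blocks $L\ni s$ and $I\ni t$. The chambers $x_L$, $sx_L$ and $tx_I$ occupy three of the four intersections of a side of $s$ with a side of $t$. By (F3) the fourth, $sH_s\cap tH_t$, is empty. So $tH_t\subseteq H_s$ and $sH_s\subseteq H_t$, and (3) follows.

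Next we show, by induction on $\ell(w)$, that $\ell(sw)>\ell(w)$ implies $wD\subseteq H_s$. This is clear for $w=1$. Otherwise choose $t\in T$ with $\ell(tw)<\ell(w)$. Write $w=uw'$, where $u\in W_{\{s,t\}}$ and $w'$ is the shortest element of $W_{\{s,t\}}w$. Then $\ell(su)>\ell(u)$, and $w'D\subseteq H_s\cap H_t$ by induction. So (3) applies.

Every $w\ne1$ can be written as $sw'$ with $\ell(sw')>\ell(w')$. Then $wD\subseteq sH_s$ is disjoint from $D$. Since $W$ is transitive on chambers, $D$ consists of a single chamber $x$, and all the $x_L$ equal $x$.

Hence $x^{-1}Tx\subseteq S'$. No proper subset of $S'$ generates $W$, so $x^{-1}Tx=S'$. As $T$ is twist equivalent to $S$, the Theorem follows. ∎
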